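\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\QT}{Q_{\mathrm{TOP}}}
\newcommand{\QR}{Q_{\mathrm{RED}}}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\ind}{ind}
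\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\title{Strict Cycles, Cutting, and Geometric Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group. Song formed a group $\hat K(G)$ from
triples $(M,E,\phi)$, where $M$ is a possibly noncompact stable complex
$G$-orbifold, $E$ is an equivariant vector bundle and $\phi:M\to\fg$ is an
equivariant map, and stated that it is isomorphic to the completed character
ring. We give a short proof: we make $\phi$ proper, cut along the weight lattice
when $G$ is a torus, and reach general $G$ by one explicit bordism. The defining
relation has to be amended. We show that the statement is false unless the fibre
of a bundle modification may carry a coefficient bundle, as it does in geometric
$K$-homology. Quantization commutes with reduction for proper moment maps
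follows from the compact case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is Song's bordism approach \cite{Song} to the
quantization of noncompact manifolds. Our purpose is to give a short proof of
its main theorem.

Let $G$ be a compact connected Lie group, and identify $\fg$ with $\fg^*$ by an
invariant inner product. Write $\hat G$ for the set of dominant weights,
$V_\gamma$ for the irreducible representation with highest weight $\gamma$, and
$\hat R(G)$ for the $R(G)$-module of formal sums $\sum n_\gamma V_\gamma$ with
$n_\gamma\in\Z$.

\emph{Pre-quantum data} $(M,E,\mu)$ consist of a Hamiltonian $G$-manifold, an
equivariant pre-quantum line bundle, and the moment map given by Kostant's
formula. If $\mu$ is proper, the reduced spaces $M_\gamma$ are compact. They have
Riemann--Roch numbers, defined at singular values as in \cite[\S2]{MS}, and we put
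\[ \QR(M,E,\mu)=\sum_{\gamma\in\hat G}\Index(M_\gamma,E_\gamma)\,V_\gamma . \]
For compact $M$, Guillemin and Sternberg \cite{GS} conjectured that this is the
equivariant index $\Index(M,E)$ of the Spin$^c$ Dirac operator. This was proved
in \cite{Mei,MS}; see also \cite{TZ,Par01}. For noncompact $M$, Ma and Zhang
\cite{MZ} and Paradan \cite{Par11} proved the same formula for an analytically
defined index. Song proposed to define the index by bordism instead. We now
recall how.

Orbifolds are second countable, and maps are smooth. Dimensions and ranks may
vary from one component to another. A \emph{stable complex structure} is an
invariant complex structure on $TM\oplus\R^k$, with trivial action on $\R^k$,
taken up to homotopy and addition of copies of $\C$. We write $-M$ for the
opposite structure and $\fg_m$ for the isotropy algebra of $m\in M$.

\begin{definition}
Let $M$ be a stable complex $G$-orbifold, possibly with boundary, $E$ an
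equivariant complex vector bundle, and $\phi:M\to\fg$ an equivariant map. Put
$M^\phi=\{m:\phi(m)\in\fg_m\}$. The triple $(M,E,\phi)$ is a \emph{$K$-chain} if
$\phi$ is proper on $M^\phi$ and there is a constant $K$ such that, for every
$m\in M^\phi$,
\begin{equation}\label{comp}
|w-\langle\phi(m),\xi\rangle|\le K\|\xi\|
\end{equation}
whenever $\xi\in\fg_m$ and $2\pi i w$ is an eigenvalue of $\xi$ on $E_m$. A
\emph{$K$-cycle} is an even-dimensional $K$-chain without boundary. It is
\emph{closed} if $M$ is compact.
\end{definition}

\begin{definition}\label{moves}
The group $\hat K(G)$ is the semigroup of $K$-cycles under disjoint union, modulo
the following three moves.
\begin{description}
\item[Direct sum] $(M,E,\phi)\sqcup(M,E',\phi)\sim(M,E\oplus E',\phi)$.
\item[Bordism] $X\sim X'$ if $X\sqcup-X'$ is the boundary of a $K$-chain.
\item[Bundle modification] Let $H$ be a compact Lie group and $\cP\to M$ an
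equivariant principal $H$-bundle. Let $N$ be a closed even-dimensional stable
complex $H$-orbifold, with an $H$-bundle $F$ such that $\Index(N,F)=1\in R(H)$.
These data may depend on the component of $M$. Put
\[ \pi:\hat M=\cP\times_HN\to M,\qquad \hat E=\pi^*E\otimes(\cP\times_HF),
\qquad \hat\phi=\phi\circ\pi . \]
If $(\hat M,\hat E,\hat\phi)$ satisfies \eqref{comp} with one constant on
$\pi^{-1}(M^\phi)$, as it always does when $F=\C$, then
$(M,E,\phi)\sim(\hat M,\hat E,\hat\phi)$.
\end{description}
\end{definition}

The inverse of $X$ is $-X$, and $R(G)$ acts by tensoring $E$. For
$\Gamma=\sum n_\gamma V_\gamma$, let $\cO_\Gamma$ be the disjoint union of
$n_\gamma$ copies of each coadjoint orbit $\cO_\gamma$, with its Borel--Weil line
bundle and its inclusion in $\fg$. Negative coefficients stand for opposite
copies. The following are Theorems 1.13--1.15 of \cite{Song}, with the amendments
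listed in Remark \ref{amend}.

\begin{theorem}\label{main}
The map $P:\hat R(G)\to\hat K(G)$, $\Gamma\mapsto\cO_\Gamma$, is an isomorphism
of $R(G)$-modules.
\end{theorem}

\begin{theorem}\label{props}
Let $\QT=P^{-1}$.
\begin{enumerate}
\item If $M$ is compact, then $\QT(M,E,\phi)=\Index(M,E)$.
\item Let $(M,E,\phi_1)$ be a $K$-cycle and $(N,F,\phi_2)$ a closed one. Suppose
that $\phi_1+t\phi_2$ makes $M\times N\times[0,1]$ a $K$-chain. This holds if
$\phi_2=0$, or if $(M,E,\phi_1)$ is pre-quantum data with $\phi_1$ proper. Then
\[ \QT(M\times N,E\boxtimes F,\phi_1+\phi_2)=\QT(M,E,\phi_1)\cdot\Index(N,F). \]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{qr}
For pre-quantum data with $\mu$ proper, $\QT(M,E,\mu)=\QR(M,E,\mu)$.
\end{theorem}

\begin{remark}\label{amend}
We depart from the printed text of \cite{Song} in three places.

(a) Definition 1.11 there has $F=\C$. With that definition Theorem \ref{main} is
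false for every $G$ (Proposition \ref{false}). The reference given for the move
allows any Dirac bundle on the fibre \cite[Proposition 3.6]{BHS}, and the proof
in \cite{Song} relies on the Baum--Douglas relation \cite{BD}, which has
coefficients. We have therefore restored $F$. We also let the data depend on the
component, since moves must be made on infinitely many components at once. With
this definition the compact case, which Song quotes from \cite{BHS,BOSW}, is
immediate. We do not determine whether a smaller supply of bundles $F$ would
suffice.

(b) The hypothesis in Theorem \ref{props}(2) is used in \cite{Song} but not
stated. It cannot be dropped (Example \ref{disc}).

(c) We take cycles to be even-dimensional, and the action on $\R^k$ to be
trivial, so that closed cycles have an index. Song does not mention parity and
allows other actions on $\R^k$. But then $S^4\subset\R^3\oplus\R^2$ is a stable
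complex $SO(3)$-manifold with no equivariant Spin$^c$ structure.
\end{remark}

Song's argument separates $M^\phi$ into compact pieces. It builds a cap for each
piece from a cover by local circle actions, using cross-sections when $G$ is
nonabelian, and then expands the caps in infinite series. We never examine the
structure of $M^\phi$. In Section \ref{sec:strict} we make $\phi$ proper and make
\eqref{comp} hold everywhere. After that, $\phi$ may be changed by any bounded
amount. For a torus we can then cut along the lattice, using only the coordinate
circles (Section \ref{sec:cut}). In Section \ref{sec:Q} we define $\QT$ by cutting
along a large box, and pass from the maximal torus to $G$ by a rotation.

The individual devices are known. Noncompact bordism with proper abstract moment
maps, and its combination with Lerman's cut \cite{Ler}, come from \cite{GGK,Kar}.
Adding the moment of a one-form to obtain properness appears in \cite{Woo05,HK}.
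Cuts were used to compute multiplicities in \cite{DGMW,Mei}, and large cuts to
quantize noncompact spaces in \cite{Wei,Par09}. The passage to the torus by a
Bott class follows \cite{Par01,LMS,LS}, and the bordism that reverses it is a
form of Atiyah's rotation trick \cite{Ati}. From \cite{Song} we borrow the
bordism that shrinks $M$ to a neighbourhood of $M^\phi$, the use of flag bundles,
and the path $\phi_1+t\phi_2$. No result of that paper is assumed.

\section{Strict $K$-Cycles}\label{sec:strict}

In this section we list the standard facts that we need and replace $K$-cycles by
a more convenient class. Bordisms are taken to be products near the boundary, so
that they can be glued. Components on which the bundle is zero are null by the
first move, and we discard them.

The index of closed cycles has the following properties.
\begin{enumerate}
\item[(I1)] It is additive in the orbifold and in the bundle, and invariant under
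compact bordism.
\item[(I2)] In the notation of Definition \ref{moves}, for $M$ closed and any
$(N,F)$,
\[ \Index(\hat M,\hat E)=\Index\bigl(M,E\otimes(\cP\times_H\Index(N,F))\bigr). \]
\item[(I3)] For a torus $T$, the weights of $\Index(M,E)$ lie in the convex hull
of the weights of $E$ on $M^T$.
\end{enumerate}
Property (I2) is the multiplicativity of the index \cite{AS}. The others are read
off from the index formulas of Kawasaki and Vergne \cite{Kaw,Ver}; see
\cite[\S3]{Mei}. Bordism invariance is Stokes' theorem. For (I3), each term of
the fixed point formula is $e^{2\pi i\langle w,\xi\rangle}$, with $w$ a weight of
$E$ on $M^T$, times a function that stays bounded as $\xi\to\infty$ along a
generic ray in $i\ft$.

We also use the slice theorem \cite{LT}. Every orbit close to that of $m$
contains a point $m'$ close to $m$ such that $\fg_{m'}\subset\fg_m$ and
$E_{m'}\cong E_m$ as $\fg_{m'}$-modules. For a torus, only finitely many
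$\fg_{m'}$ occur. In particular, if \eqref{comp} holds on an invariant set, then
it holds with constant $K+1$ on a neighbourhood of that set.

\begin{definition}
A $K$-chain $(M,E,\phi)$ is \emph{strict}, with constant $K$, if $\phi$ is proper
on $M$ and \eqref{comp} holds at every point of $M$.
\end{definition}

The cycles $\cO_\Gamma$, and pre-quantum data with proper moment map, are strict
with constant $0$. If $(M,E,\phi)$ is a strict cycle and $\phi'-\phi$ is bounded,
then $(1-t)\phi+t\phi'$ gives a strict bordism to $(M,E,\phi')$. We call this a
\emph{bounded change}.

\begin{lemma}\label{tame}
Let $(M,E,\phi)$ be a $K$-chain. Let $Z\supset M^\phi$ be a closed invariant set
on which $\phi$ is proper and \eqref{comp} holds with one constant. On every
small enough invariant open set $U\supset Z$ there is a map $\psi$, equal to
$\phi$ on $Z$, such that $(U,E,\psi)$ is strict. If $(M,E,\phi)$ is a $K$-cycle,
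it is bordant to $(U,E,\psi)$.
\end{lemma}

\begin{proof}
Take $U$ so small that \eqref{comp} holds on it with one constant. Fix an
invariant metric. Let $\xi_M$ be the vector field generated by $\xi\in\fg$, and
let $v(m)=\phi(m)_M(m)$, so that $M^\phi=\{v=0\}$. Define $\kappa:U\to\fg$ by
$\langle\kappa(m),\xi\rangle=\langle v(m),\xi_M(m)\rangle$. Then
\[ \kappa(m)\perp\fg_m,\qquad \langle\kappa,\phi\rangle=\|v\|^2 . \]
Extend $\|\phi\|^2$ from $Z$ to a proper continuous invariant function
$p:U\to[0,\infty)$. The closed set $\{p\ge\|\phi\|^2+1\}$ misses $Z$, so $v\ne0$
on it. Choose a smooth invariant $h\ge0$ that vanishes on $Z$ and satisfies
$h\|v\|^2\ge p$ on this set. Put $\psi=\phi+h\kappa$. Then
\[ \|\psi\|^2\ge\|\phi\|^2+h\|v\|^2\ge p-1, \]
so $\psi$ is proper. It satisfies \eqref{comp} because $\kappa(m)\perp\fg_m$.

Deleting $(M\setminus U)\times\{1\}$ from $M\times[0,1]$ gives a bordism from
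$(M,E,\phi)$ to $(U,E,\phi)$. Follow it by $U\times[0,1]$ with the map
$\phi+th\kappa$. If this map lies in $\fg_m$ at $(m,t)$, pairing with $\kappa$
gives $\|v\|^2+th\|\kappa\|^2=0$. So $m\in M^\phi$, where the map equals $\phi$.
Hence this too is a $K$-chain.
\end{proof}

\begin{proposition}\label{strict}
The group $\hat K(G)$ is unchanged if only strict cycles and strict bordisms are
allowed in its definition.
\end{proposition}

\begin{proof}
We construct an inverse to the obvious map. Send a $K$-cycle $X$ to any strict
cycle bordant to it. Two choices are joined by a $K$-chain $(W,E,\phi)$. Lemma
\ref{tame}, with $Z=W^\phi\cup\partial W$, turns it into a strict bordism. So the
assignment is well defined, additive and bordism invariant.

For a direct sum, use the same $(U,\psi)$ for all three bundles. For a
modification, use the properness of $\pi$ to choose $U$ so small that $\hat E$
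satisfies \eqref{comp} on $\pi^{-1}(U)$. The modification of $(U,E,\psi)$ is then
strict. It is bordant to the modification of $X$, by modifying the two bordisms
in Lemma \ref{tame}.
\end{proof}

\begin{lemma}\label{split}
Every strict cycle is equivalent to a strict cycle with a line bundle.
\end{lemma}

\begin{proof}
Flag manifolds have index $1$. So we may pass to the flag bundle of $E$ and
assume that $E=L_1\oplus L_2\oplus\cdots$, with finitely many line bundles on
each component. Put $E_j=L_j\oplus L_{j+1}\oplus\cdots$. The preimage of a ball
under $\phi$ meets only finitely many components, so $\bigsqcup_j(M,E_j,\phi)$ is
strict. One direct sum move gives
\[ \bigsqcup_{j\ge1}(M,E_j,\phi)\sim
\bigsqcup_{j\ge1}(M,L_j,\phi)\sqcup\bigsqcup_{j\ge2}(M,E_j,\phi). \]
Now cancel the last term.
\end{proof}

\section{Cutting of $K$-Cycles}\label{sec:cut}

In this section $G=T=\R^r/\Z^r$, and we cut a strict cycle into closed pieces.
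Regard $\phi$ as a map to $\ft^*$. Strictness does not depend on the inner
product, so we take the standard basis $e_1,\dots,e_r$ to be orthonormal. Write
$\phi_j=\langle\phi,e_j\rangle$. The weights of $E_m$ are linear forms on
$\ft_m$, and \eqref{comp} says that they lie within $K$ of $\phi(m)|_{\ft_m}$.

\subsection{Moment Maps}
A \emph{moment map of $E$} is an invariant map $\mu:M\to\ft^*$ such that
$\mu(m)|_{\ft_m}$ is the mean of the weights of $E_m$, for every $m$. By the slice
theorem, any $\nu\in\ft^*$ with the correct restriction to $\ft_m$ is a constant
moment map near the orbit of $m$. Local moment maps can be patched by an
invariant partition of unity. This proves the following.

\begin{lemma}\label{moment}
If $(M,E,\phi)$ is strict with constant $K$, then $E$ has a moment map $\mu$ with
$\|\mu-\phi\|\le K+1$.
\end{lemma}

The function $\langle\mu,\xi\rangle$ is invariant, and locally constant on the
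zero set of $\xi_M$. Hence
\begin{equation}\label{abstract}
d\langle\mu,\xi\rangle_m=0\qquad\text{for }\xi\in\ft_m .
\end{equation}
Following \cite{Kar}, we call any invariant map with this property an
\emph{abstract moment map}. The property is preserved by equivariant pullback.

\subsection{Circle Cuts}
Let $T_j$ be the circle generated by $e_j$. Let $f$ be an invariant function such
that $0$ is a regular value of $f$ and of $f|_{\partial M}$, and such that
$e_j\notin\ft_m$ on $f^{-1}(0)$. Fix a locally constant \emph{label}
$n:f^{-1}(0)\to\Z$. The \emph{cut} of $M$ along $f$ is the orbifold
\[ M_f=\{(m,z)\in M\times\C:|z|^2=f(m)\}/T_j . \]
Here $T_j$ acts diagonally, and $T$ acts on $M_f$ through $M$. Invariant
functions descend to $M_f$. The pullback of $TM_f\oplus\R^2$ is $TM\oplus\C$, so
$M_f$ is stable complex. The slice $z>0$ identifies the complement of the
\emph{cut locus} $z=0$ with $\{f>0\}\subset M$, stable complex structure
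included.

Near the part of the cut locus with label $n$, define $E_f$ as the quotient of
$E\otimes\C_{-n}$ by $T_j$. Here $T_j$ acts on both factors and $T$ acts on $E$
alone. The same slice identifies this bundle with $E$ where $z\neq0$, so it
extends to $M_f$. At a point $[m,0]$ of the cut locus,
\begin{equation}\label{weights}
\begin{gathered}
\text{the isotropy algebra is }\ft_m\oplus\R e_j,\\
\text{and each weight $w$ of $E_m$ is extended by }w(e_j)=n.
\end{gathered}
\end{equation}
Cutting commutes with boundaries and direct sums. It also commutes with bundle
modifications: pull $\cP$ back and divide by $T_j$.

\subsection{Closed Pieces}
The isotropy algebras may come arbitrarily close to $e_j$. To keep \eqref{comp}
uniform, we must therefore cut very near the integer levels.

\begin{theorem}\label{pieces}
Let $(M,L,\phi)$ be a strict cycle with constant $K$, where $L$ is a line bundle.
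It is strictly bordant to a union $\bigsqcup_k(N_k,L_k,\nu_k)$ of closed cycles
with constant maps $\nu_k\in\Z^r$. There is a number $C$, depending only on $K$
and $r$, such that each $\nu_k$ lies within $C$ of $\phi(M)$, and the weights of
$\Index(N_k,L_k)$ lie within $C$ of $\nu_k$. If $M$ is compact, so is the bordism.
\end{theorem}

\begin{proof}
We carry out the following step for $j=1,\dots,r$ in turn. By Lemma \ref{moment}
and a bounded change, replace the current map by a moment map $\mu$ of the line
bundle. Locally only finitely many pairs $(\ft_m,\mu(m)|_{\ft_m})$ occur. So there
is a smooth invariant function $\delta:M\to(0,1)$ such that
\begin{itemize}
\item $\delta(m)\le\dist(e_j,\ft_m)$ whenever $e_j\notin\ft_m$;
\item $e_j\notin\ft_m$ on the open set
$U=\{m:0<\mu_j(m)-n<\delta(m)\text{ for some }n\in\Z\}$.
\end{itemize}
The integer $n$ is a locally constant function on $U$, and it will be our label.
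Choose an invariant function $f$ that equals $1$ outside $U$, is negative on the
closed set $\{\mu_j-\delta/2\in\Z\}\subset U$, and has $0$ as a regular value.

On $M\times[0,1]$, the function $1-t+tf$ vanishes only over $U$, and there its
$t$-derivative $f-1$ is nonzero. Cutting along it gives a bordism from $M$ to
$M_f$, on which $\mu$ is proper. We claim that this bordism is strict with
constant $1$. Only the cut locus needs checking. There let $\xi=\eta+ae_j$ with
$\eta\in\ft_m$, so that $\|\xi\|\ge|a|\,\delta(m)$. By \eqref{weights},
\[ |w(\xi)-\langle\mu(m),\xi\rangle|=|a|\,|n-\mu_j(m)|\le|a|\,\delta(m)\le\|\xi\|, \]
as claimed. On $M_f$ the function $\mu_j-\delta/2$ takes no integer value. So
$\mu_j$ varies by at most $2$ on each component.

The first step moves the map by at most $K+1$, and each later step moves it by at
most $2$. After $r$ steps, its variation on each component is bounded in terms of
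$r$. Since the map is proper, the components are compact. One more bounded change
makes it a constant in $\Z^r$ on each of them. The bound on the weights of the
index now follows from (I3).
\end{proof}

\begin{corollary}\label{onto}
Every strict $T$-cycle is equivalent to some $\cO_\Gamma$.
\end{corollary}

\begin{proof}
By Lemma \ref{split} and Theorem \ref{pieces}, we may assume that the cycle is
$X=\bigsqcup X_k$ with $X_k=(N_k,L_k,\nu_k)$. Let $Y_k$ be a finite set of signed
points, carrying line bundles and the map $\nu_k$, with the same index as $X_k$
and with weights within $C$ of $\nu_k$. Let $Z_k=(\pt,\C_{\nu_k},\nu_k)$. The
unions $Y=\bigsqcup Y_k$ and $Z=\bigsqcup Z_k$ are strict.

After tensoring with $\C_{-\nu_k}$, the closed cycle $X_k\sqcup-Y_k\sqcup Z_k$ has
index $1$. So it is a modification of $Z_k$, with $H=\cP=T$. Hence
$X\sqcup-Y\sqcup Z\sim Z$, and $X\sim Y$. Finally, move the value of the map at
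each point of $Y$ to the weight of its line bundle, which is a bounded change,
and cancel opposite points.
\end{proof}

\begin{corollary}\label{local}
There is a radius $R_0$, depending only on $r$, with the following property. Let
$(N,L,\mu)$ and $(N',L',\mu')$ be closed cycles, each consisting of a line bundle
and a moment map of it. Suppose that their parts over the open ball of radius
$R_0$ about $\lambda\in\Z^r$ are isomorphic. Then $\lambda$ has the same
multiplicity in their indices.
\end{corollary}

\begin{proof}
Let $C$ be the number in Theorem \ref{pieces} for $K=0$, and let $R_0=2C+1$.
Split $N=N_0\cup N_1$ and $N'=N_0\cup N_1'$ along a regular level of
$\|\mu-\lambda\|$ between $2C$ and $R_0$. Gluing $N\times[0,1]$ to $N'\times[0,1]$
along $N_0\times\{1\}$ and rounding corners gives a compact bordism from
$N\sqcup-N'$ to $N_1\cup-N_1'$. Make the moment map constant across a thin collar
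of the seam. Then $N_1\cup-N_1'$ has a moment map whose distance from $\lambda$
exceeds $2C$. By Theorem \ref{pieces} and (I1), $\lambda$ does not occur in its
index.
\end{proof}

\section{Quantization Map}\label{sec:Q}

In this section we construct the inverse of $P$ and prove Theorem \ref{main}. By
Proposition \ref{strict}, it is enough to work with strict chains.

\subsection{Torus Case}
Let $(M,E,\phi)$ be a strict $T$-chain. Choose an abstract moment map $\psi$ at
bounded distance from $\phi$; one exists by Lemma \ref{moment}. Call a box
$B=\prod[a_j,b_j]$ \emph{generic} if, for every set of indices $j$ and all choices
$c_j\in\{a_j,b_j\}$, the point $(c_j)$ is a regular value of $(\psi_j)$ on $M$ and
on $\partial M$. By Sard's theorem almost every box is generic.

By \eqref{abstract}, the vectors $e_j$ belonging to the faces through $\psi(m)$
are then independent modulo $\ft_m$. So we can cut along
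$(\psi_j-a_j)(b_j-\psi_j)$ for $j=1,\dots,r$ in turn. Label each face by an
integer nearest to its coordinate. The result is a compact pair $(M_B,E_B)$ that
contains $\psi^{-1}(\operatorname{int}B)$ as an open subset.

\begin{proposition}\label{box}
Let $(M,E,\phi)$ be a strict cycle and $\lambda\in\Z^r$. Consider all $\psi$ as
above, and all generic boxes containing the ball of radius $R_0+K+3$ about
$\lambda$, where $K$ is a constant for $(M,E,\psi)$. The multiplicity of $\lambda$
in $\Index(M_B,E_B)$ is the same for all these choices.
\end{proposition}

\begin{proof}
Only finitely many components meet the preimage of a box, so we may assume $M$
connected. By passing to the flag bundle and using (I1) and (I2), we may assume
that $E=L$ is a line bundle.

Let $\mu$ be a moment map of $L$ with $\|\mu-\psi\|\le D$, and suppose that $B$
contains the ball of radius $R_0+D+2$ about $\lambda$. We claim that $L_B$ has a
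moment map $\mu'$ such that $(M_B,L_B,\mu')$ and $(M,L,\mu)$ agree over the open
ball of radius $R_0$ about $\lambda$. Granting this, Corollary \ref{local} shows
that the multiplicity is the same for all such pairs $(\psi,B)$, with $\mu$
fixed. We can take $D=K+1$, which gives independence of $B$. Any two choices of
$\psi$ are at bounded distance from one $\mu$, which gives independence of $\psi$.

It remains to prove the claim. For a face $\sigma=\{x_j=c\}$ with label
$n_\sigma$, put $U_\sigma=\{|\psi_j-c|<\epsilon\}\subset M_B$. Say that $\sigma$
is \emph{near} $m$ if $|\psi_j(m)-c|\le\epsilon$. By compactness we can choose
$\epsilon<1$ so that, for every $m\in\psi^{-1}(B)$, the vectors $e_j$ of the faces
near $m$ are independent modulo $\ft_m$.

Let $x\in M_B$ lie over $m\in\psi^{-1}(\partial B)$. Choose $\nu_x\in\ft^*$ that
equals $\mu(m)$ on $\ft_m$ and has $j$-th coordinate $n_\sigma$ for every face
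$\sigma$ near $m$. By \eqref{weights}, the constant $\nu_x$ is a moment map of
$L_B$ on an invariant neighbourhood of $x$. Shrink this neighbourhood so that it
lies in $\bigcup U_\sigma$ and meets $U_\sigma$ only when $\sigma$ is near $m$.
Patch these constants with the map $\mu$ on $\psi^{-1}(\operatorname{int}B)$, and
call the result $\mu'$.

Outside $\bigcup U_\sigma$ we have $\mu'=\mu$. On $U_\sigma$, the coordinate
$\mu'_j$ is a convex combination of $\mu_j$ and $n_\sigma$. Both are within $D+1$
of $c$, so $|\mu'_j-\lambda_j|>R_0$. Finally, the set
$\{\|\mu-\lambda\|<R_0\}\subset M$ lies over the interior of $B$ and misses every
$U_\sigma$. This proves the claim.
\end{proof}

\begin{definition}
For a strict $T$-cycle $X$, let $Q_T(X)\in\hat R(T)$ be the formal character
whose multiplicities are given by Proposition \ref{box}.
\end{definition}

\begin{theorem}\label{torus}
The map $Q_T$ is well defined on $\hat K(T)$ and equals the index on closed
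cycles. If $\bigsqcup X_k$ is strict, then $Q_T(\bigsqcup X_k)=\sum Q_T(X_k)$, and
each weight occurs in finitely many terms. Every strict cycle $X$ is equivalent
to $\cO_{Q_T(X)}$.
\end{theorem}

\begin{proof}
For a strict bordism $W$, choose $\psi$ and $B$ on $W$. Then $W_B$ is a compact
bordism, and (I1) applies. For a direct sum, use one $\psi$ and one $B$ for all
three bundles. For a modification, pull $\psi$ back and apply (I2). For a closed
cycle, take $B$ to contain $\psi(M)$ in its interior. For a strict union, one
constant and hence one box serves for all the $X_k$, and its preimage meets only
finitely many of them. It follows that $Q_T(\cO_\Gamma)=\Gamma$, and Corollary
\ref{onto} gives the last statement.
\end{proof}

\subsection{Nonabelian Case}
Let $T\neq G$ be a maximal torus and write $\fg=\ft\oplus\fp$. Fix an invariant
complex structure on $G/T$. It defines a complex structure $J$ on $\fp$, and we
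write $\bar\fp$ for $(\fp,-J)$.

Give the unit sphere $\Sigma\subset\bar\fp\times\R$ its stable complex structure
as a boundary. It carries a $T$-bundle $\beta$ with $\Index(\Sigma,\beta)=1$.
Indeed, the Bott class has index $1$ \cite{Ati}. It is the difference of a bundle
and a representation, and the latter has index $0$ because $\Sigma$ bounds. The
fixed set $\Sigma^T$ is the pair of poles $S^0\subset\R$, so the fixed point
formula gives
\begin{equation}\label{poles}
\Index(S^0,\beta)=\Delta,\qquad \Delta=\prod(1-e^{-\alpha}),
\end{equation}
where $\alpha$ runs over a system of positive roots.

We define two operations. For a strict $T$-chain $X=(M,E,\phi)$, let $\sI(X)$ be
the orbifold $G\times_T(M\times\bar\fp)$, with the bundle induced by $E$ and the
map
\[ [g,m,\eta]\longmapsto\Ad_g(\phi(m)+\eta). \]
This map is proper, and the isotropy algebra of $[1,m,\eta]$ lies in $\ft_m$. So
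$\sI(X)$ is a strict $G$-chain.

For a strict $G$-chain $X=(M,E,\phi)$, write $\phi=\phi_\ft+\phi_\fp$. Choose
$\rho>0$ such that $\rho^2$ is a regular value of $\|\phi_\fp\|^2$ on $M$ and on
$\partial M$. Let $\sA(X)$ be the hypersurface
\[ \{(m,s)\in M\times\R:\|\phi_\fp(m)\|^2+s^2=\rho^2\}, \]
with the bundle $E\otimes(\phi_\fp/\rho,s/\rho)^*\beta$ and the map $\phi_\ft$. On
it $\phi_\fp$ is bounded, and so are the weights of $\beta$. So $\sA(X)$ is a
strict $T$-chain. For a cycle $X$, the region between two such hypersurfaces is a
strict bordism, so the choice of $\rho$ does not matter.

Both operations commute with boundaries, direct sums and modifications. They
therefore define homomorphisms $\sI:\hat K(T)\to\hat K(G)$ and
$\sA:\hat K(G)\to\hat K(T)$.

\begin{lemma}\label{rotate}
For every strict $G$-cycle $X=(M,E,\phi)$, we have $\sI(\sA(X))\sim X$.
\end{lemma}

\begin{proof}
For $(m,\eta,s,\theta)\in M\times\bar\fp\times\R\times[0,\pi/2]$, put
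\[ a=\eta\cos\theta+\phi_\fp(m)\sin\theta,\qquad
   b=-\eta\sin\theta+\phi_\fp(m)\cos\theta . \]
Let $Y$ be the hypersurface $\|a\|^2+s^2=\rho^2$. This equation is regular for
each fixed $\theta$. For $\theta<\pi/2$ this is because $a$ is a submersion in
$\eta$, and for $\theta=\pi/2$ it is the choice of $\rho$.

Give $Y$ the bundle $E\otimes(a/\rho,s/\rho)^*\beta$ and the $T$-equivariant map
$\psi=\phi_\ft+b$. Then $\psi$ is proper, since
\[ \|\phi\|^2+\|\eta\|^2=\|\phi_\ft\|^2+\|a\|^2+\|b\|^2\le\|\psi\|^2+\rho^2 . \]
Moreover $\langle\psi,\xi\rangle=\langle\phi,\xi\rangle$ for $\xi\in\ft$. So
$G\times_TY$, with the map $\Ad_g\psi$, is a strict $G$-chain.

At $\theta=\pi/2$ it is $\sI(\sA(X))$, after replacing $\eta$ by $-\eta$. At
$\theta=0$ it is
\[ G\times_T(M\times\Sigma)\cong M\times(G\times_T\Sigma), \]
with the bundle $E\boxtimes(G\times_T\beta)$ and the map $\phi$. By (I2), the
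second factor has index $\Index(G/T,\C)=1$. So this end is a modification of $X$,
with $H=G$ and $\cP=M\times G$.
\end{proof}

\begin{lemma}\label{weyl}
Up to isomorphism, $\sI(\pt,\C_\lambda,\lambda)$ depends only on the Weyl orbit
of $\lambda$.
\end{lemma}

\begin{proof}
The tangent bundle of $G\times_T\bar\fp$ is associated with $\fp\oplus\fp$, with
the complex structure $J\oplus-J$. This anticommutes with $J'(a,b)=(-b,a)$, so
the two are homotopic through $\cos\theta\,(J\oplus-J)+\sin\theta\,J'$. If $n$
normalizes $T$, then $[g,\eta]\mapsto[gn^{-1},\Ad_n\eta]$ preserves $J'$. It
carries the bundle and the map for $\lambda$ to those for $\Ad_n\lambda$.
\end{proof}

Let $\ind:\hat R(T)\to\hat R(G)$ be the transpose of restriction. Thus the
coefficient of $V_\gamma$ in $\ind(\sum\chi_\lambda e^\lambda)$ is the finite sum
$\sum_\lambda\chi_\lambda\dim\operatorname{Hom}_T(\C_\lambda,V_\gamma)$. The sum
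of the Weyl translates of $\Delta$ is $|\Delta|^2$, so Weyl's integration formula
gives
\begin{equation}\label{weylint}
\ind(V|_T\cdot\Delta)=V\qquad\text{for }V\in R(G).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{props}(1)]
Put $Q=\ind\circ\,Q_T\circ\sA$. (If $G=T$, put $Q=Q_T$; the first two steps below
are then contained in Theorem \ref{torus}.) This is a homomorphism
$\hat K(G)\to\hat R(G)$, and it is additive over strict infinite unions.

First let $X=(M,E,\phi)$ be closed. A bounded change makes $\phi=0$, and then
$\sA(X)=(M\times S^0,E\boxtimes\beta,0)$. By \eqref{poles} and \eqref{weylint},
$Q(X)=\Index(M,E)$. The Borel--Weil--Bott theorem now gives
$Q(\cO_\Gamma)=\Gamma$.

Next suppose that $Q(X)=0$, and let
$\chi=\sum\chi_\lambda e^\lambda=Q_T(\sA(X))$. By Lemma \ref{rotate} and Theorem
\ref{torus},
\[ X\sim\sI(\sA(X))\sim
\bigsqcup_\lambda\chi_\lambda\cdot\sI(\pt,\C_\lambda,\lambda). \]
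Since $\ind\chi=0$, the character $\chi$ pairs to zero with the image of $R(G)$
in $R(T)$. This image contains the sum of the $e^\lambda$ over any Weyl orbit. So
the $\chi_\lambda$ add up to zero over each orbit. By Lemma \ref{weyl}, the right
side has the form $Y\sqcup-Y$, and $X\sim0$. Thus $Q$ is injective, and $P$ is an
isomorphism of groups with inverse $\QT=Q$.

Finally, let $(N,F,0)$ be a closed cycle. The weights of $F$ are bounded, so
taking the product with it preserves $K$-chains and the three moves. Replacing
$X$ by $\cO_{\QT(X)}$ and applying (I2) to each orbit gives
\begin{equation}\label{product}
\QT\bigl(X\times(N,F,0)\bigr)=\QT(X)\cdot\Index(N,F).
\end{equation}
For $N$ a point, this is $R(G)$-linearity.
\end{proof}

\section{Quantization Commutes with Reduction}

In this section we deduce the two remaining statements.

\begin{proof}[Proof of Theorem \ref{props}(2)]
By hypothesis, the product cycle is bordant to $(M,E,\phi_1)\times(N,F,0)$, and
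\eqref{product} applies. The hypothesis holds whenever $(M,E,\phi_1)$ is strict,
because adding $\phi_2$ is then a bounded change.
\end{proof}

For Theorem \ref{qr} we quote two facts. The first is the compact theorem: for a
compact pre-quantized Hamiltonian $G$-orbifold, the multiplicity of $V_\gamma$ in
the index is $\Index(M_\gamma,E_\gamma)$ \cite[\S2.4]{MS}. This number depends
only on a neighbourhood of $\mu^{-1}(G\gamma)$.

The second is nonabelian symplectic cutting \cite{Woo96}, \cite[\S6]{Mei},
\cite{MT}: if $\mu$ is proper and $R>0$, there is a compact pre-quantized
Hamiltonian $G$-orbifold $(M',E',\mu')$ that is isomorphic to $(M,E,\mu)$ over
the open ball of radius $R$ in $\fg$. One cuts along a large generic rational
polytope whose facets meet the walls of the Weyl chamber orthogonally. The normal
vectors are scaled so that the levels are integers, and then $E$ descends.

\begin{proof}[Proof of Theorem \ref{qr}]
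Fix $\gamma$. The cycle $X=(M,E,\mu)$ is strict with constant $0$. Form $\sA(X)$
with $\rho\le1$. Its constant depends only on $G$, and $\mu_\ft$ is an abstract
moment map on it. By Proposition \ref{box}, the multiplicity of $V_\gamma$ in
$\QT(X)$ is determined by the cut of $\sA(X)$ along a generic box whose size
depends only on $G$ and $\gamma$. This cut is built from the part of $X$ over an
open ball whose radius $R>\|\gamma\|$ depends only on $G$ and $\gamma$.

Take $(M',E',\mu')$ for this $R$, and choose $\rho$ and the box to be generic for
both spaces. Then $V_\gamma$ has the same multiplicity in $\QT(X)$ and in
$\QT(M',E',\mu')=\Index(M',E')$. By the compact theorem, that multiplicity is
$\Index(M'_\gamma,E'_\gamma)=\Index(M_\gamma,E_\gamma)$.
\end{proof}

\section{Two Counterexamples}

We end by showing that the statements in Remark \ref{amend}(a) and (b) do need
amending.

\begin{proposition}\label{false}
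If only modifications with $F=\C$ are allowed, then $P$ is not surjective, for
any $G$.
\end{proposition}

\begin{proof}
The operation $(M,E,\phi)\mapsto(M,E^*,-\phi)$ respects all three restricted
moves, and $\QT$ is invariant under them. Let $X=(\C P^1,\cO(1),0)$, with trivial
action. If $X\sim\cO_\Gamma$, then $\Gamma=\QT(X)=2$, so $X$ is equivalent to two
points with trivial bundles. Applying the operation, we find that
$(\C P^1,\cO(-1),0)$ is equivalent to the same two points. But its index is $0$.
\end{proof}

The proof uses only that the index of closed cycles is an invariant. So Theorems
1.13 and 1.14(1) of \cite{Song}, read literally, contradict each other whichever
convention is adopted for stable complex structures.

\begin{example}\label{disc}
Let $G=S^1$, and let $X_\pm$ be the plane with the standard action, the trivial
line bundle and the constant map $\pm1$. Then $X_-$ is the product of $X_+$ with
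$(\pt,\C,-2)$, which has index $1$. The cycle $X_\pm$ is bordant to the strict
cycle with map $\pm(1+|z|^2)$. Cutting the latter along a large interval gives a
sphere whose bundle has weights $0$ and $\pm n$ at the poles, with $n$ large. By
the fixed point formula, the weight $1$ occurs in $\QT(X_+)$. By (I3), it does
not occur in $\QT(X_-)$. So the product formula fails here.
\end{example}

\begin{thebibliography}{DGMW95}

\bibitem[Ati68]{Ati} M. F. Atiyah, \emph{Bott periodicity and the index of
elliptic operators}, Quart. J. Math. Oxford \textbf{19} (1968), 113--140.

\bibitem[AS68]{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic
operators I}, Ann. of Math. \textbf{87} (1968), 484--530.

\bibitem[BD82]{BD} P. Baum and R. G. Douglas, \emph{$K$ homology and index
theory}, Proc. Sympos. Pure Math. \textbf{38}, Part 1 (1982), 117--173.

\bibitem[BHS07]{BHS} P. Baum, N. Higson and T. Schick, \emph{On the equivalence
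of geometric and analytic $K$-homology}, Pure Appl. Math. Q. \textbf{3} (2007),
1--24.

\bibitem[BOSW10]{BOSW} P. Baum, H. Oyono-Oyono, T. Schick and M. Walter,
\emph{Equivariant geometric $K$-homology for compact Lie group actions}, Abh.
Math. Semin. Univ. Hambg. \textbf{80} (2010), 149--173.

\bibitem[DGMW95]{DGMW} H. Duistermaat, V. Guillemin, E. Meinrenken and S. Wu,
\emph{Symplectic reduction and Riemann--Roch for circle actions}, Math. Res.
Lett. \textbf{2} (1995), 259--266.

\bibitem[GGK96]{GGK} V. Ginzburg, V. Guillemin and Y. Karshon, \emph{Cobordism
theory and localization formulas for Hamiltonian group actions}, Internat. Math.
Res. Notices (1996), no.~5, 221--234.

\bibitem[GS82]{GS} V. Guillemin and S. Sternberg, \emph{Geometric quantization
and multiplicities of group representations}, Invent. Math. \textbf{67} (1982),
515--538.

\bibitem[HK12]{HK} M. Harada and Y. Karshon, \emph{Localization for equivariant
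cohomology with varying polarization}, Comm. Anal. Geom. \textbf{20} (2012),
869--947.

\bibitem[Kar98]{Kar} Y. Karshon, \emph{Moment maps and non-compact cobordisms},
J. Differential Geom. \textbf{49} (1998), 183--201.

\bibitem[Kaw79]{Kaw} T. Kawasaki, \emph{The Riemann--Roch theorem for complex
$V$-manifolds}, Osaka J. Math. \textbf{16} (1979), 151--159.

\bibitem[Ler95]{Ler} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett.
\textbf{2} (1995), 247--258.

\bibitem[LT97]{LT} E. Lerman and S. Tolman, \emph{Hamiltonian torus actions on
symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. \textbf{349}
(1997), 4201--4230.

\bibitem[LMS20]{LMS} Y. Loizides, E. Meinrenken and Y. Song, \emph{Spinor modules
for Hamiltonian loop group spaces}, J. Symplectic Geom. \textbf{18} (2020),
889--937.

\bibitem[LS19]{LS} Y. Loizides and Y. Song, \emph{Quantization of Hamiltonian
loop group spaces}, Math. Ann. \textbf{374} (2019), 681--722.

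\bibitem[MZ14]{MZ} X. Ma and W. Zhang, \emph{Geometric quantization for proper
moment maps: the Vergne conjecture}, Acta Math. \textbf{212} (2014), 11--57.

\bibitem[MT12]{MT} J. Martens and M. Thaddeus, \emph{On non-Abelian symplectic
cutting}, Transform. Groups \textbf{17} (2012), 1059--1084.

\bibitem[Mei98]{Mei} E. Meinrenken, \emph{Symplectic surgery and the
Spin$^c$-Dirac operator}, Adv. Math. \textbf{134} (1998), 240--277.

\bibitem[MS99]{MS} E. Meinrenken and R. Sjamaar, \emph{Singular reduction and
quantization}, Topology \textbf{38} (1999), 699--762.

\bibitem[Par01]{Par01} P.-E. Paradan, \emph{Localization of the Riemann--Roch
character}, J. Funct. Anal. \textbf{187} (2001), 442--509.

\bibitem[Par09]{Par09} P.-E. Paradan, \emph{Formal geometric quantization}, Ann.
Inst. Fourier \textbf{59} (2009), 199--238.

\bibitem[Par11]{Par11} P.-E. Paradan, \emph{Formal geometric quantization II},
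Pacific J. Math. \textbf{253} (2011), 169--211.

\bibitem[Son12]{Song} Y. Song, \emph{Proper maps, bordism, and geometric
quantization}, arXiv:1206.5403 (2012).

\bibitem[TZ98]{TZ} Y. Tian and W. Zhang, \emph{An analytic proof of the geometric
quantization conjecture of Guillemin--Sternberg}, Invent. Math. \textbf{132}
(1998), 229--259.

\bibitem[Ver96]{Ver} M. Vergne, \emph{Equivariant index formulas for orbifolds},
Duke Math. J. \textbf{82} (1996), 637--652.

\bibitem[Wei01]{Wei} J. Weitsman, \emph{Non-abelian symplectic cuts and the
geometric quantization of noncompact manifolds}, Lett. Math. Phys. \textbf{56}
(2001), 31--40.

\bibitem[Woo96]{Woo96} C. Woodward, \emph{The classification of transversal
multiplicity-free group actions}, Ann. Global Anal. Geom. \textbf{14} (1996),
3--42.

\bibitem[Woo05]{Woo05} C. Woodward, \emph{Localization for the norm-square of the
moment map and the two-dimensional Yang--Mills integral}, J. Symplectic Geom.
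\textbf{3} (2005), 17--54.

\end{thebibliography}

\end{document}
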